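# Sharp asymptotics for local clique covers of claw-free and induced-star-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javadi, Maleki and Omoomi proved that the edges of a claw-free graph of maximum degree $\Delta$ can be covered by cliques so that each vertex lies in $O(\Delta/\log\Delta)$ of them. They asked what happens when a larger induced star is excluded. We show that the optimal bound for claw-free graphs is $(1+o(1))\Delta/(2\log_\varphi\Delta)$, where $\varphi$ is the golden ratio. We also determine the optimal leading constant for graphs with no induced $K_{1,r+1}$, for every fixed $r$. Uniformly over $2\le r\le\Delta$, we show that the optimal bound has order $\Delta\log r/\log\Delta$.

## 1. Introduction

Graphs are finite and simple, and $\log$ is the natural logarithm. The *load* of a vertex in a family of cliques is the number of cliques containing it. The *local clique cover number* $\operatorname{lcc}(G)$ is the least possible maximum load of a family of cliques covering all edges of $G$. Equivalently, it is the least $k$ for which $G$ is an intersection graph of sets of size at most $k$.

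For integers $r,\Delta\ge2$, let $\mathcal G(r,\Delta)$ be the class of graphs with maximum degree at most $\Delta$ and no induced $K_{1,r+1}$. The number of vertices is unrestricted. Put
$$f_r(\Delta)=\max\{\operatorname{lcc}(G):G\in\mathcal G(r,\Delta)\}.$$
Claw-free graphs are the case $r=2$.

### Previous results

Javadi, Maleki and Omoomi [6] proved that
$$\Big(\frac14-o(1)\Big)\frac{\Delta}{\log_2\Delta}\le f_2(\Delta)\le c\,\frac{\Delta}{\log_2\Delta}$$
for an absolute constant $c$. The value stated in the proof in the arXiv version is $18c_0+o(1)$, where $c_0$ is the constant in the Erdős–Pyber theorem on biclique partitions [3]. Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux [7] have since shown that the optimal $c_0$ is $1/2+o(1)$, which still leaves a large gap.

The authors of [6] also asked how large $\operatorname{lcc}$ can be for each fixed $r$. I know of no further improvement for $r=2$, and of no earlier $o(\Delta)$ bound for $r\ge3$. Other work on this parameter concerns bounds of a different kind, such as Davoodi's inequality $\operatorname{lcc}(G)+\chi(G)\le |V(G)|+1$ [2].

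### New results

Let $\lambda_r>1$ be the unique positive solution of $\lambda=(1+1/\lambda)^{r-1}$. Thus $\lambda_2=\varphi=(1+\sqrt5)/2$.

**Theorem 1.** *For every fixed $r\ge2$, as $\Delta\to\infty$,*
$$f_r(\Delta)=\Big(\frac{\log\lambda_r}{2}+o(1)\Big)\frac{\Delta}{\log\Delta}.$$
*Moreover, every $G\in\mathcal G(r,\Delta)$ has a clique cover in which every vertex $v$ has load at most*
$$\frac{\log\lambda_r}{2}\cdot\frac{d(v)}{\log\Delta}+o\Big(\frac{\Delta}{\log\Delta}\Big),$$
*where the error term depends only on $r$ and $\Delta$.*

In particular, $f_2(\Delta)\sim0.3471\ldots\cdot\Delta/\log_2\Delta$, which improves both bounds of [6]. The lower bound is attained by graphs whose vertex set is a union of $r$ cliques. So the formula for $r=2$ also holds for quasi-line graphs.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $2\le r\le\Delta$,*
$$\frac1{36}\cdot\frac{\Delta\log r}{\log\Delta}\le f_r(\Delta)\le C\,\frac{\Delta\log r}{\log\Delta}.$$

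### Method and credit

The lower bounds are counting arguments, as in [6]. For the upper bound in Theorem 2 we remove bicliques greedily, in the spirit of Chung, Erdős and Spencer [1]. Dependent random choice [4] lets us make both sides of each biclique into cliques.

For Theorem 1 we split the graph into dense pieces and regularize them, an idea found in the sparse decomposition of Hladký et al. [5]. We cover regular pairs at a cost given by their entropy. This adapts the method of Lupanov and Nechiporuk and the load balancing of [7]; see [7] for the history.

The density $1/(1+\lambda_r)$ is the critical probability found by Perkins and van der Poel [8] for $r=2$, and by van der Poel [9] for general $r$, in their enumeration of dense induced-star-free graphs. A key inequality there says that regular pairs of intermediate density are at most about $r-1$ times as numerous as nearly complete pairs. We need a weighted version that holds at individual vertices and in arbitrarily sparse graphs. This is Lemma 8.

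### Notation and standard facts

Neighbourhoods $N(v)$ and degrees $d(v)$ refer to $G$. Write $H(p)=-p\log p-(1-p)\log(1-p)$. A graph is *$D$-degenerate* if every nonempty subgraph has a vertex of degree at most $D$. Such a graph has an orientation with all outdegrees at most $D$.

Let $W$ be contained in a neighbourhood of a graph in $\mathcal G(r,\Delta)$. Then $W$ has independence number at most $r$. The greedy bound for independent sets, Turán's theorem and the Erdős–Szekeres bound give, respectively:

* **(F1)** At most $r(D+1)$ vertices of $W$ have at most $D$ neighbours in $W$.
* **(F2)** $W$ contains at least $|W|(|W|/r-1)$ ordered adjacent pairs.
* **(F3)** Put $R_k=\min\{k^r,(r+1)^{k-1}\}\ge\binom{r+k-1}{r}$. If $|W|\ge R_k$, then $W$ contains a $k$-clique. Hence $W$ can always be partitioned into at most $|W|/k+R_k$ cliques.

Write $\lambda=\lambda_r$ and $\kappa=\log(1+1/\lambda)$. Then
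$$(r-1)\kappa=\log\lambda,\qquad H(p)\le p\log\lambda+\kappa\quad(0\le p\le1).\tag{1}$$
The right side of the inequality is the tangent to the concave function $H$ at $p=1/(1+\lambda)$, where equality holds.

## 2. Lower bounds

At most $(2n)^{nk}$ graphs on $[n]$ have $\operatorname{lcc}\le k$. To see this, pad a cover with singletons until every load equals $k$. List its cliques one after another, marking the last vertex of each. The resulting word has length $nk$, uses $2n$ symbols, and determines the graph. Thus every family $\mathcal F\subseteq\mathcal G(r,\Delta)$ of graphs on $[n]$ gives
$$f_r(\Delta)\ge\frac{\log|\mathcal F|}{n\log(2n)}.\tag{2}$$

**Lower bound in Theorem 1.** Fix a small $\zeta>0$, and put
$$p=\frac1{1+\lambda},\qquad m=\Big\lfloor\frac{(1-\zeta)\Delta}{1+(r-1)p}\Big\rfloor .$$
Take $r$ disjoint cliques of size $m$. Make each of the $T=\binom r2m^2$ remaining pairs an edge independently with probability $p$. The resulting graph has independence number at most $r$.

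By Chernoff's bound, with probability $1-o(1)$ its maximum degree is at most $\Delta$ and it has $(p+o(1))T$ random edges. Each such outcome has probability $e^{-(H(p)+o(1))T}$, so there are at least $e^{(H(p)-o(1))T}$ such outcomes. By (2) and the equality case of (1),
$$f_r(\Delta)\ge(1-o(1))\frac{(r-1)mH(p)}{2\log\Delta}=(1-\zeta-o(1))\frac{\Delta\log\lambda}{2\log\Delta}.$$
Now let $\zeta\to0$. ∎

**Lower bound in Theorem 2.** Let $m=\lfloor\Delta/2\rfloor+1$. On $[r]\times[m]$, make each of the $r$ rows a clique. For each pair of columns, add the edges of an arbitrary perfect matching between them; some of these edges may already be present.

All these graphs lie in $\mathcal G(r,\Delta)$. Different choices give different graphs, since a permutation is determined by its action on the points it moves. There are therefore $(r!)^{\binom m2}$ graphs. Since $r!\ge r^{r/2}$, $m-1\ge\Delta/3$ and $2rm\le\Delta^3$, inequality (2) gives
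$$f_r(\Delta)\ge\frac{(m-1)\log r}{4\log(2rm)}\ge\frac{\Delta\log r}{36\log\Delta}.\qquad∎$$

## 3. Covering degenerate subgraphs

Throughout this section $G\in\mathcal G(r,\Delta)$. Subgraphs need not be induced.

**Lemma 3.** *If $D\ge2r$ and $F\subseteq G$ is not $D$-degenerate, then some neighbourhood $N(w)$ spans at least $D^2/(4r)$ edges of $F$.*

*Proof.* Take $F'\subseteq F$ of minimum degree greater than $D$. By (F2), the $F'$-neighbourhood of each $v\in V(F')$ contains at least $D^2/(2r)$ ordered pairs $(u,w)$ adjacent in $G$. Hence some $w\in V(F')$ is the last entry of at least $D^2/(2r)$ such triples $(v,u,w)$. Each triple gives an edge $vu$ of $F$ inside $N(w)$, and each edge arises at most twice. ∎

Let $t$ be the largest integer with $R_t\le\sqrt\Delta$. Then
$$t\ge\frac{\log\Delta}{2\log(r+1)}\qquad\text{and}\qquad t\ge\lfloor\Delta^{1/(2r)}\rfloor.\tag{3}$$

**Lemma 4.** *Let $\Delta\ge16$. Suppose an oriented subgraph of $G$ has at most $\Delta$ vertices and at least $\rho\Delta^2>0$ arcs. Let $s\ge1$ be an integer with $((r+1)/\rho)^s\le\Delta^{1/4}$. Then there are disjoint cliques $S,T$ of $G$, with $|S|=s$ and $|T|=t$, such that all arcs from $T$ to $S$ are present.*

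*Proof.* Add isolated vertices so that the oriented graph has exactly $\Delta$ vertices. Choose $2s$ vertices independently and uniformly, and let $Z$ be their common out-neighbourhood. By convexity, $\mathbb E|Z|\ge\Delta\rho^{2s}\ge\sqrt\Delta$.

The expected number of $s$-subsets of $Z$ with fewer than $\sqrt\Delta$ common in-neighbours is at most $\Delta^s(\Delta^{-1/2})^{2s}=1$. Delete a vertex from each such subset. For some outcome, the remaining set has size at least
$$\sqrt\Delta-1\ge\Delta^{1/4}\ge(r+1)^s.$$
It lies in a neighbourhood, so by (F3) it contains an $s$-clique $S$. The clique $S$ has at least $\sqrt\Delta$ common in-neighbours. By (F3) again, they contain a $t$-clique $T$. ∎

**Proposition 5.** *Let $2\le r\le\Delta^{1/100}$ and $0<\delta\le1$. The edges of any $\delta\Delta$-degenerate subgraph $F\subseteq G$ can be covered by cliques of $G$ with maximum load at most*
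$$224\,\delta\log(r/\delta)\frac{\Delta}{\log\Delta}+\frac{2\Delta}{t}+2\Delta^{0.99}.$$

*Proof.* Put $\delta_j=2^{-j}\delta$. We run phases $j=0,1,\ldots$ as long as $\delta_j\ge\Delta^{-1/100}$. At the start of phase $j$, the remaining subgraph of $F$ is $\delta_j\Delta$-degenerate. Orient it with outdegrees at most $\delta_j\Delta$, and set
$$\rho_j=\frac{\delta_j^2}{16r},\qquad s_j=\Big\lfloor\frac{\log\Delta}{28\log(r/\delta_j)}\Big\rfloor\ge\frac{\log\Delta}{56\log(r/\delta_j)}.$$
The last inequality holds because $r/\delta_j\le\Delta^{1/50}$. Also $(r+1)/\rho_j\le(r/\delta_j)^7$, so $((r+1)/\rho_j)^{s_j}\le\Delta^{1/4}$.

While the remaining graph is not $\delta_{j+1}\Delta$-degenerate, Lemma 3 gives a neighbourhood spanning at least $\rho_j\Delta^2$ arcs. Lemma 4 then gives cliques $S,T$ of sizes $s_j,t$. Add the clique $S\cup T$ to the cover and delete the arcs from $T$ to $S$. The phase ends when the remaining graph is $\delta_{j+1}\Delta$-degenerate.

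Whenever a vertex lies in $S$, it loses $t$ edges. This happens at most $\Delta/t$ times over all phases. Whenever it lies in $T$ during phase $j$, it loses $s_j$ outgoing arcs. So its total number of appearances in sets $T$ is at most
$$\sum_j\frac{\delta_j\Delta}{s_j}\le\frac{56\,\delta\Delta\log(r/\delta)}{\log\Delta}\sum_{j\ge0}\frac{1+j}{2^j}=224\,\delta\log(r/\delta)\frac\Delta{\log\Delta}.$$

After these phases, the remaining graph has an orientation with outdegrees at most $\Delta^{0.99}$. For each $v$, use (F3) to partition its in-neighbours into at most $\Delta/t+\sqrt\Delta$ cliques, and add $v$ to each. These cliques cover the remaining edges with load at most $\Delta/t+\sqrt\Delta+\Delta^{0.99}$. ∎

**Upper bound in Theorem 2.** If $r\le\Delta^{1/100}$, apply Proposition 5 with $F=G$ and $\delta=1$, and use the first bound in (3). Otherwise, covering by single edges gives $\operatorname{lcc}(G)\le\Delta\le100\Delta\log r/\log\Delta$. ∎

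The rest of the paper proves the upper bound in Theorem 1. From now on $r$ is fixed, $\Delta$ is large, and $G\in\mathcal G(r,\Delta)$. All estimates are uniform in $G$, and implicit constants may depend on $r$.

## 4. Covering at entropy cost

**Lemma 6.** *Let $X,Y$ be disjoint vertex sets, where $Y$ is nonempty and contained in a neighbourhood. For each $x\in X$, let $N_x\subseteq N(x)\cap Y$. The edges $xy$ with $y\in N_x$ can be covered by cliques inside $X\cup Y$ so that each vertex of $Y$ has load $o(\Delta/\log\Delta)$, and each $x\in X$ has load at most*
$$\frac{|Y|\,H(|N_x|/|Y|)}{\log\Delta}+o\Big(\frac\Delta{\log\Delta}\Big).$$

*Proof.* Put $\ell=\lceil\log^2\Delta\rceil$ and $h=\log\Delta-\sqrt{\log\Delta}$. For a binary word $\omega$ of length $n$ with $k$ ones, define
$$I(\omega)=nH(k/n)=n\log n-k\log k-(n-k)\log(n-k).$$
By concavity of $H$, the function $I$ is superadditive under concatenation. Appending one letter increases it by at most $1+\log(n+1)$.

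Call a nonempty word *short* if its length is at most $\ell$ and $I(\omega)\le h$. Single letters are short. Since $\binom nk\le e^{nH(k/n)}$, there are at most $(\ell+1)^2e^h$ short words.

By (F3), partition $Y$ into at most $\Delta/\ell+\ell^r$ cliques, and order each clique. For each $x$, the indicator of $N_x$ gives a binary word on each clique. Split these words into *phrases* by repeatedly removing the longest short prefix. A phrase that neither ends its clique nor has length $\ell$ satisfies $I>h-1-\log\ell$. So the number of phrases of $x$ is at most
$$\frac{|Y|H(|N_x|/|Y|)}{h-1-\log\ell}+\frac{2\Delta}\ell+\ell^r.\tag{4}$$

Consider an interval $J$ in one of the ordered cliques, and a short word $\omega$ on $J$ whose set $S$ of ones is nonempty. Let $X_{J,\omega}$ be the set of $x$ that have $\omega$ as a phrase on $J$. This set is completely joined to $S$, so it lies in a neighbourhood. Partition it into at most $|X_{J,\omega}|/\ell+\ell^r$ cliques, and add $S$ to each.

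The resulting cliques cover all required edges. The load of $x$ is at most (4), which has the claimed form. A vertex $y\in Y$ lies in $S$ for at most $\ell(\ell+1)^2e^h$ pairs $(J,\omega)$, and the corresponding sets $X_{J,\omega}$ are disjoint subsets of $N(y)$. Its load is therefore at most
$$\Delta/\ell+\ell^{r+1}(\ell+1)^2e^h=o(\Delta/\log\Delta).\qquad∎$$

## 5. Local structure

Choose constants
$$0<\varepsilon\ll\tau\ll\gamma\ll\sigma\ll\eta\ll1/r,$$
each sufficiently small in terms of those to its right. Let $\Delta$ be large in terms of all of them. Put $L=1/\gamma$ and $K=2/\eta$.

### 5.1 Pieces and cells

Initially all edges are unused. As long as possible, choose a nonempty set $U_i$ ($i=1,2,\ldots$), contained in a neighbourhood, on which the graph $G_i$ of unused edges has minimum degree at least $\gamma\Delta$. Then declare the edges of $G_i$ used. Call the sets $U_i$ *pieces*. Each piece has between $\gamma\Delta$ and $\Delta$ vertices, and each vertex lies in at most $L$ pieces.

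Let $G_0$ consist of the edges that are never used. Since the process stopped, each neighbourhood spans at most $\gamma\Delta^2$ edges of $G_0$. By Lemma 3, $G_0$ is $3\sqrt{r\gamma}\,\Delta$-degenerate.

The *owner* of a pair of distinct vertices is the least $i$ such that $U_i$ contains both, if there is one. For $i\ge1$, an edge belongs to $G_i$ exactly when its owner is $i$. Let $A$ and $A_i$ be the adjacency matrices of $G$ and $G_i$, all indexed by $V(G)$. Sums over $i$ below run over $i\ge1$.

Recall that disjoint sets $X,Y$ form an *$\varepsilon$-regular pair* of density $p$ if the density between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\varepsilon|X|$ and $|Y'|\ge\varepsilon|Y|$ is within $\varepsilon$ of the density $p$ between $X$ and $Y$. We use the following standard form of Szemerédi's regularity lemma [10].

> For all $\varepsilon>0$ and $k$ there is $k'$ such that every partition of a sufficiently large $n$-vertex graph into at most $k$ parts has a refinement into at most $k'$ parts with the following property. All but $\varepsilon n^2$ ordered pairs of vertices lie in two distinct parts forming an $\varepsilon$-regular pair.

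At most $L/\tau$ pieces meet a given $U_i$ in at least $\tau\Delta$ vertices. Partition $U_i$ according to membership in these pieces. Refine this partition by applying the regularity lemma to $G_i$, and call the resulting parts *cells*. The number of cells in a piece is bounded independently of $\Delta$.

If $u,v$ lie in distinct cells of $U_i$ forming an $\varepsilon$-regular pair in $G_i$, let $Q_i(u,v)$ be the density of that pair. Put $Q_i(u,v)=0$ otherwise. We record three estimates.

First, call $(i,u)$ *stray for $v$* if $Q_i(v,u)>0$ but $i$ is not the owner of $uv$. Then
$$\text{each vertex has at most }L^2\tau\Delta\text{ stray pairs.}\tag{5}$$
Indeed, let $j<i$ be the owner. If $|U_i\cap U_j|\ge\tau\Delta$, then the cells of $U_i$ containing $u$ and $v$ both lie in $U_j$. No edge of $G_i$ joins these cells, which contradicts $Q_i(v,u)>0$. So $u$ lies in an intersection, of size less than $\tau\Delta$, of $U_i$ with another piece containing $v$. This proves (5).

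Second, let $\Omega\subseteq U_i^2$ be any union of products of two cells. Regularity gives, for all vertex sets $S,T$,
$$\Big|\sum_{(S\times T)\cap\Omega}(A_i-Q_i)\Big|\le\min\{2\varepsilon\Delta^2,\ |S\cap U_i||T\cap U_i|\}.\tag{6}$$

Third, if $|S|,|T|\le\Delta$ and $a>0$, then
$$\sum_i\min\{a\Delta^2,|S\cap U_i||T\cap U_i|\}\le\sqrt a\,\Delta\sum_i\frac{|S\cap U_i|+|T\cap U_i|}{2}\le L\sqrt a\,\Delta^2.\tag{7}$$

### 5.2 An approximation that is valid at every vertex

We next remove a few atypical vertices from each piece. For a sequence $z=(z_1,\ldots,z_k)$ of vertices, with $0\le k\le r$, put
$$N(z)=\bigcup_jN(z_j),\qquad E_i(v,z)=\sum_{u\notin N(z)}(A_i-Q_i)(v,u).$$
Applying (6) separately to the vertices $v$ where $E_i(v,z)$ is positive and negative gives $\sum_v|E_i(v,z)|\le4\varepsilon\Delta^2$.

Let $U_i^*$ be the set of vertices with at least $\tau\Delta$ neighbours in $U_i$. Then $|U_i^*|\le\Delta/\tau$. Let $U_i'$ be the set of $v\in U_i$ satisfying
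$$\sum_{k=0}^r\Delta^{-k}\sum_{z\in(U_i^*)^k}|E_i(v,z)|\le\tau\Delta.\tag{8}$$
By Markov's inequality,
$$|U_i\setminus U_i'|\le4(r+1)\tau^{-r-1}\varepsilon\Delta\le\tau\Delta.\tag{9}$$
Deleting an entry of $z$ that lies outside $U_i^*$ changes $E_i(v,z)$ by at most $\tau\Delta$. Delete all such entries, and apply (8) for each possible set of remaining positions. For $v\in U_i'$ and $|S|\le2L\Delta$, this gives
$$\sum_{z\in S^r}|E_i(v,z)|\le(r+2^r)(2L)^r\tau\Delta^{r+1}.\tag{10}$$

Define $P(u,v)=Q_i(u,v)$ if $uv$ has owner $i$ and $u,v\in U_i'$. Put $P(u,v)=0$ in all other cases, including $u=v$. The matrix $P$ is symmetric with entries in $[0,1]$. Call a pair

* *white* if $P<\eta$;
* *grey* if $\eta\le P\le1-\eta$;
* *black* if $P>1-\eta$.

These colours apply to non-edges as well as edges. Let $\Gamma(v)$ be the set of grey partners of $v$, and let $b(v)$ be its number of black partners. Call a tuple of vertices *free* if no two of its entries form a black pair.

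**Lemma 7.**

(a) *Every $v$ satisfies $\sum_uP(v,u)\le d(v)+\eta\Delta$. In particular, $|\Gamma(v)|\le K\Delta$ and $b(v)\le2\Delta$.*

(b) *If $|S|,|T|\le\Delta$, then $\big|\sum_{S\times T}(A-P)\big|\le7\sqrt{r\gamma}\,\Delta^2$.*

(c) *Every neighbourhood spans at most $\eta\Delta^2$ white edges of $G$.*

(d) *For every $v$, the set $N(v)\times\Gamma(v)^r$ contains at most $\sigma\Delta^{r+1}$ free tuples.*

*Proof.* (a) The term $k=0$ in (8) gives
$$\sum_uP(v,u)\le\sum_{i:\,v\in U_i'}\sum_uQ_i(v,u)\le d(v)+L\tau\Delta.$$

(b) Write
$$A-P=A_0+\sum_i(A_i-Q_i)+\Big(\sum_iQ_i-P\Big).$$
By degeneracy, the first term contributes at most $3\sqrt{r\gamma}\,\Delta(|S|+|T|)\le6\sqrt{r\gamma}\,\Delta^2$. By (6) and (7), the second contributes at most $L\sqrt{2\varepsilon}\,\Delta^2$ in absolute value. The third comes from stray pairs and from pairs in a piece $U_i$ with an end outside $U_i'$. By (5), (7) and (9), it contributes at most $(L^2\tau+L\sqrt{2\tau})\Delta^2$.

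(c) Let $S$ be a neighbourhood. It spans at most $\gamma\Delta^2$ edges of $G_0$. By (7) and (9), it spans at most $L\sqrt\tau\,\Delta^2$ edges that belong to some $G_i$ and have an end outside $U_i'$.

Every other white edge belongs to some $G_i$ and lies in $\Omega_i=\{(u,v)\in U_i^2:Q_i(u,v)<\eta\}$. By (5)–(7), twice the number of these edges inside $S$ is at most
$$\sum_i\sum_{S^2\cap\Omega_i}Q_i+L\sqrt{2\varepsilon}\,\Delta^2\le(\eta+L^2\tau+L\sqrt{2\varepsilon})\Delta^2.$$
The three edge counts sum to at most $\eta\Delta^2$.

(d) Fix $v$, and put
$$a(u)=\sum_{i:\,v\in U_i'}A_i(v,u),\qquad q(u)=\sum_{i:\,v\in U_i'}Q_i(v,u),\qquad p(u)=P(v,u).$$
Let $S$ be the union of $N(v)$ and the pieces containing $v$. Then $|S|\le2L\Delta$, and all three functions are supported on $S$. The function $a$ is the indicator of a subset of $N(v)$.

By (5) and (9), $\sum_u|q(u)-p(u)|\le(L^2+L)\tau\Delta$. Together with (10), this gives
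$$\sum_{z\in S^r}\Big|\sum_{u\notin N(z)}(a(u)-p(u))\Big|=O_\gamma(\tau)\Delta^{r+1}.\tag{11}$$
For functions $g_1,\ldots,g_r:S\to[0,1]$, define
$$\Phi(g_1,\ldots,g_r)=\sum_{u_0\in N(v)}\ \sum_{u_1,\ldots,u_r\in S}\ \prod_{j=1}^rg_j(u_j)\prod_{0\le j<k\le r}(1-A(u_j,u_k)).$$
Since $N(v)$ has no independent set of size $r+1$, only tuples with a repeated entry contribute to $\Phi(a,\ldots,a)$. Thus $\Phi(a,\ldots,a)=O(\Delta^r)$.

Replace the arguments $a$ by $p$ one at a time. Each replacement changes $\Phi$ by at most the left side of (11), with $z$ consisting of the other $r$ variables. Hence $\Phi(p,\ldots,p)\le\gamma\Delta^{r+1}$. Since $p\ge\eta$ on $\Gamma(v)$,
$$\sum_{N(v)\times\Gamma(v)^r}\ \prod_{j<k}(1-A(u_j,u_k))\le\eta^{-r}\gamma\Delta^{r+1}.$$

Now replace the factors $1-A$ by $1-P$ one at a time. With the other $r-1$ variables fixed, each change has the form
$$\sum_{x,y}g(x)g'(y)(A-P)(x,y),$$
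where $g,g'$ take values in $[0,1]$ and have supports of size at most $K\Delta$. Split the supports into sets of size at most $\Delta$, and write $g,g'$ as averages of indicators. Part (b) then bounds this sum by $O_\eta(\sqrt\gamma)\Delta^2$. Therefore
$$\sum_{N(v)\times\Gamma(v)^r}\ \prod_{j<k}(1-P(u_j,u_k))=O_\eta(\sqrt\gamma)\Delta^{r+1}.$$
Each free tuple contributes at least $\eta^{\binom{r+1}2}$ to this sum. Since $\gamma\ll\sigma$, part (d) follows. ∎

### 5.3 The key inequality

Let $\beta(v)$ be the least positive integer multiple of $\eta\Delta$ that is at least $b(v)$. Then $\beta$ takes at most $3/\eta$ values, all in $[\eta\Delta,3\Delta]$, and $\beta(v)\le b(v)+\eta\Delta$. Call $v$ *good* if
$$\sum_{u\in\Gamma(v)}\frac1{\beta(u)}\le r-1+2r\eta,\tag{12}$$
and *bad* otherwise.

**Lemma 8.** *Every neighbourhood contains at most $\eta\Delta$ bad vertices.*

*Proof.* **Step 1: if $v$ is bad, then $\Gamma(v)^r$ contains at least $(\eta^2\Delta)^r$ free tuples.** This is a counting version of the greedy proof of the Caro–Wei bound.

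Give each $u\in\Gamma(v)$ weight $1/\beta(u)$, and put $m=\lceil\eta^2\Delta\rceil$. Any set of at most $m$ vertices has weight at most $2\eta$. Order $\Gamma(v)$ by nondecreasing $\beta$. At step $j$, choose $u_j$ among the first $m$ remaining vertices. Then delete those $m$ vertices and all black partners of $u_j$.

A step deletes weight at most $2\eta+b(u_j)/\beta(u_j)\le1+2\eta$. Since $v$ is bad, weight greater than $2\eta$ remains after $r-1$ steps. So we can perform $r$ steps, with $m$ choices each time. Every resulting tuple is free.

**Step 2: extending these tuples.** Suppose that a neighbourhood contains a set $Z$ of more than $\eta\Delta$ bad vertices. A *configuration* is a tuple $(v,u_1,\ldots,u_r)$ in which $v\in Z$ and $(u_1,\ldots,u_r)\in\Gamma(v)^r$ is free. By Step 1, there are at least $\eta^{2r+1}\Delta^{r+1}$ configurations. We show that at least half of them have many extensions to the tuples counted in Lemma 7(d).

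Define constants depending only on $r$ and $\eta$ by
$$c=\frac{\eta^{2r+1}}{4r(r+1)^2(2K)^r},\qquad\rho_0=1,\qquad\rho_{k+1}=c\rho_k^{\,r}.$$
Let $\mu(u)$ be the number of black partners of $u$ in $Z$. Since $\sum_u\mu(u)=\sum_{v\in Z}b(v)\le2\Delta^2$, at most $K\Delta/\rho_k$ vertices satisfy $\mu(u)\ge\rho_k\Delta$.

For each configuration, choose $k\in\{0,\ldots,r\}$ such that none of the $r$ numbers $\mu(u_j)$ lies in $[\rho_{k+1}\Delta,\rho_k\Delta)$. This is possible because these $r+1$ intervals are disjoint. Put
$$J=\{j:\mu(u_j)\ge\rho_k\Delta\},\qquad W=\{w\in Z:\ wu_j\text{ is not black for any }j\in J\}.$$
Then $v\in W$, since every pair $vu_j$ is grey. Call the configuration *poor* if $v$ has at most $(r+1)\rho_{k+1}\Delta$ neighbours in $W$.

We count poor configurations. First choose $k$, $J$ and $(u_j)_{j\in J}$; these determine $W$. By (F1), there are then at most $2r(r+1)\rho_{k+1}\Delta$ choices for $v$. Finally, each remaining $u_j\in\Gamma(v)$ has at most $K\Delta$ choices. The number of poor configurations is thus at most
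$$\sum_{k=0}^r2^r\Big(\frac{K\Delta}{\rho_k}\Big)^r\,2r(r+1)\rho_{k+1}\Delta=\frac12\eta^{2r+1}\Delta^{r+1}.$$

Now take a configuration that is not poor. Each $u_j$ with $j\notin J$ has fewer than $\rho_{k+1}\Delta$ black partners in $Z$. So at least $\rho_{k+1}\Delta\ge\rho_{r+1}\Delta$ vertices $u_0\in N(v)\cap W$ make $(u_0,u_1,\ldots,u_r)$ free.

Summed over $v\in Z$, the number of free tuples in $N(v)\times\Gamma(v)^r$ is therefore at least $\frac12\eta^{2r+1}\rho_{r+1}\Delta^{r+2}$. By Lemma 7(d), it is at most $\sigma\Delta^{r+2}$. This contradicts $\sigma\ll\eta$. ∎

## 6. The upper bound in Theorem 1

### 6.1 Sharing the entropy

For $p\in[0,1]$ and $x>0$, define
$$B(p,x)=\begin{cases}0,&p<\eta,\\[2pt] \frac12(p\log\lambda+\kappa x),&\eta\le p\le1-\eta,\\[2pt] H(\eta),&p>1-\eta.\end{cases}$$
By (1) and $x+1/x\ge2$,
$$B(p,x)+B(p,1/x)\ge H(p)\qquad\text{for all }p\ge\eta.\tag{13}$$
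A vertex $v$ will pay $B(P(v,u),\beta(v)/\beta(u))$ towards the entropy of the pair $vu$.

We bound the total payment of a good vertex $v$. Since $b(v)\le2\Delta$,
$$\beta(v)\le b(v)+\eta\Delta\le\sum_{u:\,vu\text{ black}}P(v,u)+3\eta\Delta.$$
Using (12), the identity $(r-1)\kappa=\log\lambda$ and Lemma 7(a), we obtain
$$\begin{aligned}\sum_uB\Big(P(v,u),\frac{\beta(v)}{\beta(u)}\Big)&\le\frac{\log\lambda}2\sum_{u\in\Gamma(v)}P(v,u)+\frac\kappa2(r-1+2r\eta)\beta(v)+2H(\eta)\Delta\\&\le\frac{\log\lambda}2\,d(v)+O(H(\eta))\Delta.\end{aligned}\tag{14}$$

### 6.2 Covering most edges

Fix a piece $U_i$. For each of its cells $X$, partition $X\cap U_i'$ into at most $3/\eta$ *classes* according to the value of $\beta$. Put $M=\lceil1/\tau\rceil$. Split each class $X'$ into $M$ possibly empty *blocks* $X'_j$, indexed by $j\in\mathbb Z_M$, whose sizes differ by at most one.

Consider each unordered pair of classes $X',Y'$ between which $Q_i$ has a value $p\ge\eta$. Put $x=\beta(X')/\beta(Y')$. By (13), there is $\theta\in[0,1]$ with
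$$\theta H(p)\le B(p,x),\qquad(1-\theta)H(p)\le B(p,1/x).$$
For $j,k\in\mathbb Z_M$, assign responsibility as follows.

* If $j+k\in\{0,\ldots,\lfloor\theta M\rfloor-1\}$, every vertex of $X'_j$ is *responsible for* $Y'_k$.
* Otherwise, every vertex of $Y'_k$ is responsible for $X'_j$.

A vertex of $X'$ is then responsible for blocks of $Y'$ of total size at most $\theta|Y'|+M$. A vertex of $Y'$ is responsible for blocks of $X'$ of total size at most $(1-\theta+\tau)|X'|+M$.

Suppose $v$ is responsible for a block $T$ in a cell $Y$, and let $p$ be the value of $Q_i$ between $v$ and $T$. Call $(v,T)$ *typical* if
$$|T|\ge\varepsilon|Y|\qquad\text{and}\qquad\Big|\frac{|N_{G_i}(v)\cap T|}{|T|}-p\Big|\le\varepsilon.$$
For each nonempty block $T$, apply Lemma 6 with $T$ in the role of $Y$. In the role of $X$ take all good vertices $v$ that are responsible for $T$ and for which $(v,T)$ is typical, and put $N_v=N_{G_i}(v)\cap T$. Do this in every piece.

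Each vertex takes part in a number of applications that is bounded independently of $\Delta$. So the error terms from Lemma 6 sum to $o(\Delta/\log\Delta)$ at each vertex. Bad vertices receive no other load.

Since $\varepsilon\ll\tau$, changing $p$ by at most $\varepsilon$ changes $H(p)$ by at most $\tau$. The load of a good vertex $v$ is therefore at most
$$\frac1{\log\Delta}\sum_{i:\,v\in U_i'}\Big(\sum_{u\in U_i'}B\Big(Q_i(v,u),\frac{\beta(v)}{\beta(u)}\Big)+2\tau\Delta\Big)+o\Big(\frac\Delta{\log\Delta}\Big).$$
All values of $B$ here are $O_\eta(1)$. By (5), stray pairs contribute $O_\eta(L^2\tau)\Delta$ to the double sum. In every other nonzero term, $i$ is the owner of $uv$ and $Q_i(v,u)=P(v,u)$. By (14), every vertex $v$ so far has load at most
$$\frac{\frac12(\log\lambda)\,d(v)+O(H(\eta))\Delta}{\log\Delta}.\tag{15}$$

### 6.3 Covering the rest

Let $F$ be the graph of uncovered edges. A non-white edge has an owner $i$ and joins two classes of $U_i$ considered above. One of its ends is then responsible for the block containing the other. So every edge of $F$ is of at least one of the following kinds:

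1. a white edge;
2. an edge with a bad end;
3. an edge of some $G_i$ from a vertex $v$ to a block $T$ for which it is responsible, where $(v,T)$ is not typical.

By Lemmas 7(c) and 8, a neighbourhood spans at most $\eta\Delta^2$ edges of each of the first two kinds.

For the third kind, fix a piece. Each cell has at most $3M/\eta$ blocks. So the blocks failing the size condition contain at most $(3M/\eta)\varepsilon\Delta$ vertices in total. For any other block $T$, regularity shows that at most $2\varepsilon|X|$ vertices of each cell $X$ are responsible for $T$ and fail the density condition. The piece thus contributes at most
$$(3M/\eta+2)\varepsilon\Delta^2\le\tau\Delta^2$$
edges of the third kind. By (7), a neighbourhood spans at most $L\sqrt\tau\,\Delta^2\le\eta\Delta^2$ such edges over all pieces.

Every neighbourhood therefore spans at most $3\eta\Delta^2$ edges of $F$. By Lemma 3, $F$ is $4\sqrt{r\eta}\,\Delta$-degenerate. By Proposition 5 and the second bound in (3), its edges can be covered by cliques with load
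$$O\big(\sqrt\eta\log(1/\eta)\big)\frac\Delta{\log\Delta}+o\Big(\frac\Delta{\log\Delta}\Big).$$

Adding this to (15), we obtain, for all sufficiently large $\Delta$, a clique cover of $G$ in which every vertex $v$ has load at most
$$\frac{\log\lambda_r}{2}\cdot\frac{d(v)}{\log\Delta}+O\big(\sqrt\eta\log(1/\eta)\big)\frac{\Delta}{\log\Delta}.$$
The implicit constant depends only on $r$, and $\eta$ can be arbitrarily small. Together with the lower bound of Section 2, this proves Theorem 1. ∎

## References

[1] F. R. K. Chung, P. Erdős and J. Spencer, On the decomposition of graphs into complete bipartite subgraphs, in *Studies in Pure Mathematics*, Birkhäuser, 1983, 95–101.

[2] A. Davoodi, Local clique covers and chromatic number, arXiv:2609.07988.

[3] P. Erdős and L. Pyber, Covering a graph by complete bipartite graphs, *Discrete Math.* 170 (1997), 249–251.

[4] J. Fox and B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011), 68–99.

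[5] J. Hladký, J. Komlós, D. Piguet, M. Simonovits, M. Stein and E. Szemerédi, The approximate Loebl–Komlós–Sós conjecture I: The sparse decomposition, arXiv:1408.3858.

[6] R. Javadi, Z. Maleki and B. Omoomi, Local clique covering of graphs, arXiv:1210.6965. Journal version: Local clique covering of claw-free graphs, *J. Graph Theory* 81 (2016), 92–104.

[7] A. Krapivin, B. Przybocki, N. Sanhueza-Matamala and B. Subercaseaux, Optimal and efficient partite decompositions of hypergraphs, arXiv:2511.11855.

[8] W. Perkins and S. van der Poel, The typical structure of dense claw-free graphs, arXiv:2501.17816.

[9] S. van der Poel, Excluding an induced star in dense random graphs, arXiv:2606.22661.

[10] E. Szemerédi, Regular partitions of graphs, in *Problèmes combinatoires et théorie des graphes*, CNRS, 1978, 399–401.
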